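\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=green]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\ma}{\mathcal{A}}
\newcommand{\den}{\operatorname{\mathsf{den}}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Denominator conjecture in infinite mutation type]{Denominator conjecture for cluster algebras of infinite mutation type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The denominator conjecture of Fomin and Zelevinsky predicts that, for any initial cluster, a cluster monomial can be recovered from its denominator vector. We prove that this property forces finite mutation type, with only finitely many exceptions among connected exchange matrices with $|b_{ij}b_{ji}|\le 4$. In particular, every sufficiently large connected quiver with at most double arrows that satisfies the conjecture comes from a marked surface. With no restriction on the entries, we show that the conjecture forces finite mutation type for all connected exchange matrices of diameter at least $16$.
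\end{abstract}

\tableofcontents

\section{Introduction}

A skew-symmetrizable integer matrix $B=(b_{ij})$ of size $n$ determines a cluster algebra $\ma(B)$ in the sense of Fomin and Zelevinsky \cite{FZ02}. We take the coefficients to be trivial. Fix a cluster $\mathbf x=(x_1,\dots,x_n)$. A \emph{cluster monomial} is a product of cluster variables lying in one cluster. By the Laurent phenomenon, each cluster monomial has the form
\[
u=\frac{f(x_1,\dots,x_n)}{x_1^{d_1}\cdots x_n^{d_n}},
\]
where no $x_i$ divides the polynomial $f$. Its \emph{denominator vector} is $\den(u)=(d_1,\dots,d_n)$. These vectors were proposed as labels for cluster monomials.

\begin{conjecture*}[{\cite[Conjecture 4.17]{FZ04}, \cite[Conjecture 7.6]{FZ07}}]
For every choice of the cluster $\mathbf x$, the map $u\mapsto\den(u)$ is injective on the cluster monomials of $\ma(B)$.
\end{conjecture*}

Injectivity was proved in rank $2$ by Sherman and Zelevinsky \cite{SZ}. For acyclic initial seeds it is due to Caldero and Keller \cite{CK06,CK08} in the skew-symmetric case and to Rupel and Stella \cite{RS} in general. Fu and Geng settled finite type for all initial seeds \cite{FuG22,FuG24b}. For marked surfaces, they treated strong admissible tagged triangulations \cite{FuG24a}, and Yurikusa \cite{Y} treated tagged triangulations with no loops and no arcs joining two punctures. On the other hand, Fei found a counterexample, which is reproduced in \cite{Y}. This led Yurikusa to ask for which cluster algebras the conjecture holds.

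The purpose of this paper is to answer this question outside finite mutation type, up to finitely many cases, for all matrices whose rank $2$ principal submatrices are of finite or affine type. Recall that $B$ is of \emph{finite mutation type} if its mutation class is finite. We call $B$ \emph{connected} if the graph with an edge $\{i,j\}$ for each $b_{ij}\neq0$ is connected. The \emph{diameter} of $B$ is the diameter of this graph.

\begin{thm}[Theorem~\ref{t:main}]\label{t:A}
There is an integer $n_0$ with the following property. Let $B$ be a connected skew-symmetrizable matrix of size $n\ge n_0$ with $|b_{ij}b_{ji}|\le4$ for all $i,j$. If $\ma(B)$ satisfies the denominator conjecture, then $B$ is of finite mutation type. If moreover $B$ is skew-symmetric, then $\ma(B)$ arises from a marked surface.
\end{thm}

The bound on the entries is required in just one seed. Thus, among quivers with at most double arrows, the surfaces studied in \cite{FuG24a,Y} are the only possible source of an infinite family satisfying the conjecture. For example, the theorem of Caldero and Keller extends to arbitrary initial seeds for at most finitely many connected wild acyclic quivers of this kind.

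Our second result needs no bound on the entries and has an explicit constant.

\begin{thm}[Theorem~\ref{t:distance} and Corollary~\ref{c:diameter}]\label{t:B}
Let $B$ be a connected skew-symmetrizable matrix of diameter at least $16$. If $\ma(B)$ satisfies the denominator conjecture, then $B$ is of finite mutation type.
\end{thm}

For an arbitrary bound on the entries, one explicit family is left over. Let $K_t(c)$ be the quiver on $1,\dots,t$ with $c$ arrows from $i$ to $j$ for all $i<j$.

\begin{thm}[Theorem~\ref{t:bounded}]\label{t:C}
Fix positive integers $M$ and $t$. Consider the connected skew-symmetrizable matrices of infinite mutation type with $|b_{ij}|\le M$ whose cluster algebras satisfy the denominator conjecture. All but finitely many of them have $K_t(c)$ as a subdiagram for some $c\ge3$.
\end{thm}

Since the conjecture passes to principal submatrices, one counterexample already yields infinitely many. What has to be shown is that counterexamples cannot be avoided, and we claim no priority for individual small ones. By Ramsey's theorem, a large connected graph has large diameter, a large induced star, or a large clique. We find an obstruction in each case. The main external input is the work of Felikson, Shapiro and Tumarkin \cite{FeST12a,FeST12b} on finite mutation type.

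These theorems give necessary conditions only. We do not decide the conjecture in finite mutation type, nor for the quivers $K_t(c)$ with $c\ge3$. The constant $n_0$ is effective but large, and we do not list the exceptions.

The paper is arranged as follows. Section~\ref{s:prelim} recalls diagrams and the recursion for denominator vectors, and gives a determinant criterion. Theorem~\ref{t:B} is proved in Section~\ref{s:diameter}. Sections~\ref{s:stars} and~\ref{s:complete} deal with stars and with complete diagrams. In Section~\ref{s:main} we deduce Theorems~\ref{t:A} and~\ref{t:C}.

\section{Diagrams and denominator vectors}\label{s:prelim}

\subsection{Diagrams}
Let $B$ be skew-symmetrizable, and choose $h_1,\dots,h_n>0$ with $h_ib_{ij}=-h_jb_{ji}$. The numbers
\[
s_{ij}=\sqrt{h_i/h_j}\;b_{ij}
\]
satisfy $s_{ij}=-s_{ji}$ and $s_{ij}^2=|b_{ij}b_{ji}|$. The \emph{diagram} of $B$ has vertices $1,\dots,n$, and an arrow $i\to j$ of \emph{weight} $s_{ij}$ whenever $s_{ij}>0$. Our weights are the square roots of those in \cite{FZ03}, so they are real numbers $\ge1$. For skew-symmetric $B$, the diagram is the quiver of $B$ and a weight is a number of arrows.

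Mutation at $k$ acts on diagrams as it does on quivers. For each path $i\to k\to j$ we add $s_{ik}s_{kj}$ to $s_{ij}$, and then we reverse the arrows at $k$. This operation preserves connectedness.

Subdiagrams are always full. Distances are measured in the underlying graph, ignoring weights. A \emph{minor} of a diagram $\Gamma$ is a subdiagram of a diagram mutation equivalent to $\Gamma$. We call $\Gamma$ \emph{bad} if the denominator conjecture fails for $\ma(B)$ for every $B$ with diagram $\G am$.

\subsection{Denominator vectors}
Fix an initial seed. The initial variables have denominator vectors $-e_1,\dots,-e_n$. If $x_k'$ is obtained from a seed $((x_i),(b_{ij}))$ by mutation at $k$, then by \cite[(7.7)]{FZ07}
\begin{equation}\label{e:rec}
\den(x_k)+\den(x_k')=\max\Big(\sum_i[b_{ik}]_+\den(x_i),\ \sum_i[-b_{ik}]_+\den(x_i)\Big).
\end{equation}
Here $[a]_+=\max(a,0)$, and the maximum is taken in each coordinate.

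For the variable $x_k$ in position $k$ of a seed, put $\delta(x_k)_j=\sqrt{h_j/h_k}\,\den(x_k)_j$. The initial values are again $-e_k$, and \eqref{e:rec} becomes
\begin{equation}\label{e:delta}
\delta(x_k)+\delta(x_k')=\max\Big(\sum_{i\to k}s_{ik}\,\delta(x_i),\ \sum_{k\to i}s_{ki}\,\delta(x_i)\Big).
\end{equation}
So the vectors $\delta$ depend only on the diagram and the sequence of mutations. We record an instance of \eqref{e:delta} by writing
\[
x_kx_k'=\prod_{i\to k}x_i^{s_{ik}}+\prod_{k\to i}x_i^{s_{ki}}.
\]
If $B$ is skew-symmetric, this is the exchange relation and $\delta=\den$. Otherwise it is only a notation for \eqref{e:delta}.

\subsection{Passing to minors}
\begin{lem}\label{l:minor}
A diagram with a bad minor is bad.
\end{lem}

\begin{proof}
The conjecture depends only on the mutation class. So it suffices to show that it fails for $B$ if it fails for the principal submatrix $B_I$ on a set $I$ of indices. After mutating inside $I$, we may assume that it fails for the seed with matrix $B_I$. Take the seed with matrix $B$ as the initial seed of $\ma(B)$.

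Each mutation sequence in $I$ can be performed in both algebras, and setting $x_j=1$ for $j\notin I$ maps the resulting variables of $\ma(B)$ to those of $\ma(B_I)$. Consider the variables in the positions $i\in I$. The $I$-coordinates of their denominator vectors obey the recursion \eqref{e:rec} for $B_I$. Their coordinates $j\notin I$ vanish by induction, since the right side of \eqref{e:rec} has $j$-th coordinate
\[
\max(-[b_{jk}]_+,-[-b_{jk}]_+)=0 .
\]
Hence two different cluster monomials of $\ma(B_I)$ with the same denominator vector lift to two such monomials of $\ma(B)$.
\end{proof}

\subsection{A determinant criterion}
For a seed with cluster $(x_1,\dots,x_n)$, let $D$ be the matrix with columns $\delta(x_1),\dots,\delta(x_n)$. It is conjugate, by a diagonal matrix, to the matrix with columns $\den(x_1),\dots,\den(x_n)$.

\begin{lem}\label{l:det}
Suppose that the conjecture holds with respect to the initial seed. Then $\det D\ne0$ for every seed, and every mutation multiplies $\det D$ by a negative number. In particular $(-1)^{n+\ell}\det D>0$ after $\ell$ mutations.
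\end{lem}

\begin{proof}
A linear relation among the $\den(x_i)$ may be taken to be integral. Its positive and negative parts give two different monomials in one cluster with the same denominator vector. So $\det D\ne0$.

Write $\den(x_k')=\sum_i\lambda_i\den(x_i)$ with $\lambda_i\in\mathbb Q$. Mutation at $k$ multiplies $\det D$ by $\lambda_k$. Suppose that $\lambda_k>0$, and choose $N>0$ with all $N\lambda_i\in\Z$. Then
\[
(x_k')^{N}\prod_{\lambda_i<0}x_i^{-N\lambda_i}\qquad\text{and}\qquad\prod_{\lambda_i>0}x_i^{N\lambda_i}
\]
are cluster monomials with the same denominator vector. They are different: at $x_1=\dots=x_n=1$ the first has the value $2^N$ and the second has the value $1$. This is a contradiction. The last assertion follows because $D=-I$ in the initial seed.
\end{proof}

\section{Diagrams of large diameter}\label{s:diameter}

\subsection{A family with four vertices}
\begin{lem}\label{l:four}
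Let $\Gamma$ have the vertices $1,2,3,4$ and exactly the five arrows
\[
1\xrightarrow{\,b\,}2,\qquad 2\xrightarrow{\,a\,}3,\qquad 3\xrightarrow{\,c\,}4,\qquad 1\xrightarrow{\,r\,}3,\qquad 1\xrightarrow{\,N\,}4 .
\]
If $Nc\ge ab+r$ and $rb\ge a$, then $\Gamma$ is bad.
\end{lem}

\begin{proof}
Let $(x_1,x_2,x_3,x_4)$ be a cluster with diagram $\Gamma$. As initial seed we take the one obtained from it by mutating at $2$ and then at $3$. Then $\delta(x_1)=-e_1$, $\delta(x_3)=e_3$ and $\delta(x_4)=-e_4$. The relation $x_2x_2'=x_1^b+x_3^a$ gives $\delta(x_2)=(0,1,a,0)$.

Now start from $\Gamma$ and mutate at $4,1,3$ in turn. The new variables $y_4,y_1,y_3$ satisfy
\[
x_4y_4=x_1^Nx_3^c+1,\qquad x_1y_1=y_4^N+x_2^bx_3^r,\qquad x_3y_3=x_2^ay_4^{c+Nr}+y_1^r .
\]
The first gives $\delta(y_4)=(0,0,c,1)$. Since $Nc\ge ab+r$, the second gives $\delta(y_1)=(1,b,Nc,N)$. The two terms of the third have the vectors
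\[
(0,\ a,\ a^2+c^2+Nrc,\ c+Nr)\qquad\text{and}\qquad(r,\ rb,\ Nrc,\ Nr).
\]
Since $rb\ge a$, we obtain
\begin{align*}
\delta(y_3)&=(r,\ rb,\ a^2+c^2+Nrc-1,\ c+Nr)\\
&=r\,\delta(y_1)+c\,\delta(y_4)+(a^2-1)\,\delta(x_3).
\end{align*}
So the last mutation multiplies $\det D$ by $a^2-1\ge0$. By Lemma~\ref{l:det}, $\Gamma$ is bad.
\end{proof}

\subsection{Paths with a heavy last arrow}
\begin{lem}\label{l:path}
Fix $w,a,c\ge1$. For all sufficiently large $m$, a diagram whose underlying graph is a path with five vertices and consecutive weights $w,a,c,m$ is bad.
\end{lem}

\begin{proof}
All orientations of a tree are related by mutations at sources and sinks. So we may assume that the diagram is
\[
1\xrightarrow{\,w\,}2\xrightarrow{\,a\,}3\xrightarrow{\,c\,}4\xrightarrow{\,m\,}5 .
\]
By a \emph{round} we mean the mutations at $2,3,4,5$, in this order. Each of them takes place at a source of the subdiagram on $\{2,3,4,5\}$, and a round restores this subdiagram.

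Put $p_i=s_{1i}$. We follow the vector $p=(p_2,p_3,p_4,p_5)$, which starts as $(w,0,0,0)$. Given $p$, define
\[
q_2=p_2,\qquad q_3=p_3+aq_2,\qquad q_4=p_4+cq_3,\qquad q_5=p_5+mq_4 .
\]
If all $q_i$ are nonnegative, then $q_i$ is the value of $s_{1i}$ just before the mutation at $i$, and the round replaces $p$ by
\[
(aq_3-q_2,\ cq_4-q_3,\ mq_5-q_4,\ -q_5).
\]
In the first round $q=(w,aw,acw,acwm)$, and $p$ becomes
\[
\big(w(a^2-1),\ aw(c^2-1),\ acw(m^2-1),\ -acwm\big).
\]
Write $*$ for a nonnegative constant, and $[j]$ for a polynomial in $m$ of degree $j$ with positive leading coefficient. For large $m$, the next two rounds give
\[
\begin{array}{lll}
\text{second round:}& q=(*,\,*,\,[2],\,[3]),& p=(*,\,[2],\,[4],\,-[3]);\\[2pt]
\text{third round:}& q=(*,\,[2],\,[4],\,[5]),& p=([2],\,[4],\,[6],\,-[5]).
\end{array}
\]
In the second round $p_2\ge0$ holds because $q_3\ge aq_2\ge0$.

After the third round we delete the vertex $5$. What remains is the diagram of Lemma~\ref{l:four} with $b=[2]$, $r=[4]$ and $N=[6]$. Both inequalities of that lemma hold for large $m$, and Lemma~\ref{l:minor} finishes the proof.
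\end{proof}

\subsection{Distance from a subdiagram of infinite mutation type}
\begin{lem}\label{l:twist}
Let $k\to k'$ be an arrow of weight $\omega>2$, and let $v$ be a third vertex adjacent to $k$ or $k'$. Then mutations at $k$ and $k'$ produce arrows of arbitrarily large weight between $v$ and $\{k,k'\}$.
\end{lem}

\begin{proof}
Put $u_0=s_{vk}$ and $u_{-1}=-s_{vk'}$, and define $(u_i)_{i\in\Z}$ by
\[
u_{i-1}+u_{i+1}=\omega[u_i]_+ .
\]
After mutation at $k$ we have $k'\to k$, $s_{vk'}=u_1$ and $s_{vk}=-u_0$. Iterating this in both directions, we see that every nonzero $|u_i|$ is the weight of an arrow between $v$ and $\{k,k'\}$ after some sequence of mutations at $k$ and $k'$.

Suppose that the sequence is bounded, and let $U=\sup_iu_i$. If $U>0$, choose $i$ with $u_i>2U/\omega$. Then $u_{i-1}+u_{i+1}>2U$, which is impossible. So all $u_i\le0$. Then $u_{i-1}+u_{i+1}=0$ for all $i$, and hence all $u_i$ vanish. This contradicts the choice of $v$.
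\end{proof}

\begin{thm}\label{t:distance}
Let $\Gamma$ be a connected diagram, and let $\Gamma_0$ be a subdiagram of infinite mutation type. If some vertex $z$ has distance at least $4$ from $\Gamma_0$, then $\Gamma$ is bad.
\end{thm}

\begin{proof}
Let $f(v)$ be the distance from $v$ to $\Gamma_0$ in $\Gamma$. A sequence of mutations at vertices of $\Gamma_0$ changes arrows only between vertices with $f\le1$. So after any such sequence, $f$ still differs by at most $1$ at the two ends of each arrow. Therefore $z$ remains at distance at least $4$ from $\Gamma_0$.

The weights in the mutation class of $\Gamma_0$ are unbounded. We may thus assume that $\Gamma_0$ has an arrow $k\to k'$ of weight greater than $2$. Take a shortest path from $\{k,k'\}$ to $z$, and let $v_1,v_2,v_3,v_4$ be its first four vertices outside $\{k,k'\}$. They span a path in $\Gamma$. Among them only $v_1$ is adjacent to $k$ or $k'$.

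Mutations at $k$ and $k'$ therefore do not change the arrows incident to $v_2,v_3,v_4$. By Lemma~\ref{l:twist}, they make the weight $m$ between $v_1$ and one of $k,k'$ as large as we wish. That vertex, together with $v_1,\dots,v_4$, spans a path whose other three weights are fixed. The theorem follows from Lemmas~\ref{l:path} and~\ref{l:minor}.
\end{proof}

We use the following result of Felikson, Shapiro and Tumarkin \cite[Theorem 8.5]{FeST12b}: a skew-symmetrizable matrix of size at least $10$ is of finite mutation type if and only if all its principal $10\times10$ submatrices are.

\begin{cor}\label{c:diameter}
Let $B$ be connected and of infinite mutation type, and suppose that $\ma(B)$ satisfies the denominator conjecture. Then the diagram of $B$ has a connected subdiagram $\Gamma_0$ with at most $10$ vertices such that every vertex has distance at most $3$ from $\Gamma_0$. In particular, $B$ has diameter at most $15$.
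\end{cor}

\begin{proof}
By the result just quoted, there is a subdiagram of infinite mutation type with at most $10$ vertices. One of its connected components is of infinite mutation type; call it $\Gamma_0$. By Theorem~\ref{t:distance}, every vertex is within distance $3$ of $\Gamma_0$. So any two vertices have distance at most $3+9+3$.
\end{proof}

\section{Stars}\label{s:stars}

\subsection{Two pairs of twin vertices}
\begin{lem}\label{l:square}
Let $\Gamma$ have the vertices $1,2,3,4$ and exactly the four arrows $i\to j$ with $i\in\{1,2\}$ and $j\in\{3,4\}$, all of the same weight $\omega\ge2$. Then $\Gamma$ is bad.
\end{lem}

\begin{proof}
Let $(x_1,x_2,x_3,x_4)$ be a cluster with diagram $\Gamma$. Mutating at $1,3,1,4$ in turn produces $u_1,\dots,u_4$ with
\begin{align*}
x_1u_1&=1+(x_3x_4)^\omega,& x_3u_2&=u_1^\omega+x_2^\omega,\\
u_1u_3&=u_2^\omega+x_2^{\omega^2}x_4^\omega,& x_4u_4&=u_2^{\omega^2}+u_3^\omega x_2^\omega .
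\end{align*}
We take the resulting cluster $(u_3,x_2,u_2,u_4)$ as the initial one. Then $\delta(x_2)=-e_2$. Reading the relations from last to first, we find
\begin{align*}
\delta(x_4)&=(0,0,0,1),&\delta(u_1)&=(1,0,0,\omega),\\
\delta(x_3)&=(\omega,0,1,\omega^2),&\delta(x_1)&=(\omega^2-1,0,\omega,\omega^3).
\end{align*}

Next we start from $\Gamma$ and mutate at $2,4,2,3$. The new variables $v_1,\dots,v_4$ satisfy the relations above with $x_1\leftrightarrow x_2$, $x_3\leftrightarrow x_4$, and $v_i$ in place of $u_i$. Hence
\begin{align*}
\delta(v_1)&=(\omega^2,\ 1,\ \omega,\ \omega^3+\omega),\\
\delta(v_2)&=(\omega^3,\ \omega,\ \omega^2,\ \omega^4+\omega^2-1),\\
\delta(v_3)&=(\omega^4-\omega^2,\ \omega^2-1,\ \omega^3,\ \omega^5-\omega),\\
\delta(v_4)&=(\omega^5-\omega,\ \omega^3,\ \omega^4+\omega^2-1,\ \omega^6+\omega^4-2\omega^2).
\end{align*}
The final cluster is $(x_1,v_3,v_4,v_2)$. It is reached from the initial one by eight mutations.

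The order $(v_3,x_1,v_2,v_4)$ differs from that of the final cluster by an even permutation. In this order, the vectors $\delta$ are the columns of $-I+\alpha\alpha^{T}+\beta\beta^{T}$, where
\[
\alpha=(\omega^2-1,\ 1,\ \omega,\ \omega^3)^T,\qquad\beta=(\omega,\ 0,\ 1,\ \omega^2-1)^T .
\]
Therefore
\begin{align*}
\det D&=(|\alpha|^2-1)(|\beta|^2-1)-(\alpha\cdot\beta)^2\\
&=(\omega^6+\omega^4-\omega^2+1)(\omega^4-\omega^2+1)-\omega^{10}\\
&=-\omega^4(\omega^2-3)-(2\omega^2-1)<0 .
\end{align*}
If the conjecture held, Lemma~\ref{l:det} with $n=4$ and $\ell=8$ would give $\det D>0$.
\end{proof}

\subsection{Stars with equal weights}
\begin{prop}\label{p:star}
A star with five arrows of the same weight is bad, whatever their directions.
\end{prop}

\begin{proof}
Let $0$ be the centre, let $1,\dots,5$ be the leaves, and let $w$ be the weight. Mutation at a leaf only reverses its arrow, so we may choose the orientation. Put $A=\{1,2\}$ and $C=\{3,4\}$. An arrow to or from $A$ or $C$ will stand for one such arrow at each of its vertices.

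Suppose that $w>1$. Then $w^2\ge2$, because $w^2$ is an integer. Choose $A\to0\to C$ and mutate at $0$. The subdiagram on $A\cup C$ is now that of Lemma~\ref{l:square}, with $\omega=w^2$.

Suppose that $w=1$. Choose $A\to0$, $C\to0$ and $0\to5$, and mutate as follows. Unmarked arrows have weight $1$.
\[
\begin{array}{c|l}
\text{mutate at}&\text{resulting arrows}\\\hline
0&0\to A,\quad 0\to C,\quad A\to5,\quad C\to5,\quad 5\to0\\
3,4&0\to A,\quad C\to0,\quad A\to5,\quad 5\to C,\quad 0\to5\\
5&0\to A,\quad 5\to0,\quad 5\to A,\quad C\to5,\quad A\to C\\
1,2&A\to0,\quad 5\to0,\quad A\to5,\quad 5\to C,\quad C\to A,\quad 0\xrightarrow{2}C\\
5&A\xrightarrow{2}0,\quad 0\to5,\quad 5\to A,\quad C\to5,\quad 0\xrightarrow{2}C
\end{array}
\]
One more mutation at $0$ makes the subdiagram on $A\cup C$ equal to that of Lemma~\ref{l:square}, with $\omega=4$. In both cases Lemma~\ref{l:minor} applies.
\end{proof}

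\section{Complete diagrams}\label{s:complete}

\subsection{Weight one}
\begin{prop}\label{p:K6}
The diagram $K_6(1)$ is bad.
\end{prop}

\begin{proof}
Let $(x_1,\dots,x_6)$ be a cluster with diagram $K_6(1)$. As initial seed we take the one obtained by mutating at $4,5,1$ in turn. Then $\delta(x_j)=-e_j$ for $j=2,3,6$. As in the proof of Lemma~\ref{l:minor}, the other three vectors can be computed in the subdiagram on $\{1,4,5\}$. There the three mutations have the relations
\[
x_4u_1=x_1+x_5,\qquad x_5u_2=x_1^2+u_1,\qquad x_1u_3=u_2^2+u_1 .
\]
Reading them from last to first gives
\[
\delta(x_1)=e_1,\qquad\delta(x_5)=2e_1+e_5,\qquad\delta(x_4)=2e_1+e_4+e_5 .
\]

Now start from $K_6(1)$ and mutate at $6,3,2,6,1,4,5$. The relations and the vectors of the new variables $z_1,\dots,z_7$ are as follows.
\[
\begin{array}{c|l|rrrrrr}
i&\text{relation}&\multicolumn{6}{c}{\delta(z_i)}\\\hline
1&x_6z_1=x_1x_2x_3x_4x_5+1&5&0&0&1&2&1\\
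2&x_3z_2=z_1x_1x_2+x_4x_5&6&0&1&1&2&1\\
3&x_2z_3=z_1z_2x_1+(x_4x_5)^2&12&1&1&2&4&2\\
4&z_1z_4=z_2z_3+x_1(x_4x_5)^4&13&1&2&3&6&2\\
5&x_1z_5=(z_2z_3)^2+z_4(x_4x_5)^4&35&2&4&7&14&6\\
6&x_4z_6=z_2^{13}z_3^{10}+(z_4z_5)^4x_5&196&12&24&39&80&33\\
7&x_5z_7=z_2^{26}z_3^{20}+(z_4z_5)^4z_6&394&24&48&79&159&66
\end{array}
\]
The final cluster consists of $z_2,\dots,z_7$. Each of their six vectors $(d_1,\dots,d_6)$ satisfies
\[
d_1-d_4+d_5=2d_2+2d_3+5d_6 .
\]
So $\det D=0$, and Lemma~\ref{l:det} applies.
\end{proof}

\subsection{Weight two}
\begin{prop}\label{p:K5}
The diagram $K_5(2)$ is bad.
\end{prop}

\begin{proof}
Let $(x_1,\dots,x_5)$ be a cluster with diagram $K_5(2)$. As initial seed we take the one obtained by mutating at $3,4,1$ in turn. In the subdiagram on $\{1,3,4\}$ the relations are
\[
x_3u_1=x_1^2+x_4^2,\qquad x_4u_2=x_1^6+u_1^2,\qquad x_1u_3=u_2^6+u_1^{10}.
\]
As before, this gives $\delta(x_2)=-e_2$, $\delta(x_5)=-e_5$ and
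\[
\delta(x_1)=(1,0,0,0,0),\quad\delta(x_4)=(6,0,0,1,0),\quad\delta(x_3)=(12,0,1,2,0).
\]

Now start from $K_5(2)$ and mutate alternately at $2$ and $5$, beginning with $2$. Call the new variables $y_0,y_1,\dots$, and put $y_{-1}=x_5$. The first relation is $x_2y_0=x_1^2+(x_3x_4x_5)^2$. By induction on $m\ge0$, the diagram of the cluster containing $y_m$ and $y_{m+1}$ has exactly the following arrows, where we name vertices by their variables:
\begin{equation}\label{e:arrows}
\begin{gathered}
x_1\xrightarrow{6}x_3,x_4,\qquad x_3\xrightarrow{2}x_4,\qquad y_m\xrightarrow{2}y_{m+1},\\
x_1\xrightarrow{4m+10}y_m,\qquad x_3,x_4\xrightarrow{4m+6}y_m,\\
y_{m+1}\xrightarrow{4m+6}x_1,\qquad y_{m+1}\xrightarrow{4m+2}x_3,x_4 .
\end{gathered}
\end{equation}
The relations are
\[
y_{m-1}y_{m+1}=y_m^2+x_1^{4m+6}(x_3x_4)^{4m+2}\qquad(m\ge0).
\]
The second term has the vector $(76m+42,\,0,\,4m+2,\,12m+6,\,0)$. Hence
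\[
\delta(y_m)=\big(36(m+1),\ m+1,\ 2(m+1),\ 6(m+1),\ m\big)\qquad(-1\le m\le8).
\]
For $m=8$ and $m=9$ the second term dominates in the first coordinate, and we get
\[
\delta(y_9)=(362,10,20,60,9),\qquad\delta(y_{10})=(402,11,22,66,10).
\]

In the cluster containing $y_9$ and $y_{10}$, we mutate at $4$ and then at $1$. By \eqref{e:arrows} with $m=9$, the new variables $z_4,z_1$ satisfy
\[
x_4z_4=x_1^6x_3^2y_{10}^{38}+y_9^{42},\qquad x_1z_1=z_4^6y_{10}^{42}+x_3^6y_9^{298}.
\]
Thus
\begin{align*}
\delta(z_4)&=(15300,\ 420,\ 840,\ 2519,\ 380),\\
\delta(z_1)&=(108683,\ 2982,\ 5966,\ 17892,\ 2700).
\end{align*}
The kernel of the linear map
\[
\pi(d)=(d_1-2d_2-38d_5,\ \ d_3-2d_2,\ \ d_4-6d_2)
\]
is spanned by $\delta(y_9)$ and $\delta(y_{10})$. The images of $\delta(x_1)$, $\delta(x_3)$, $\delta(z_4)$ and $\delta(z_1)$ are
\[
(1,0,0),\qquad(12,1,2),\qquad(20,0,-1),\qquad(119,2,0).
\]
So $\delta(z_1)\equiv15\,\delta(x_1)+2\,\delta(x_3)+4\,\delta(z_4)$ modulo this kernel. The last mutation therefore multiplies $\det D$ by $15$, and Lemma~\ref{l:det} applies.
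\end{proof}

\section{Denominator conjecture and finite mutation type}\label{s:main}

\begin{thm}\label{t:bounded}
For all positive integers $M$ and $t$ there is an integer $n(M,t)$ with the following property. Let $B$ be a connected skew-symmetrizable matrix of size $n\ge n(M,t)$ with $|b_{ij}|\le M$. Suppose that $B$ is of infinite mutation type and that $\ma(B)$ satisfies the denominator conjecture. Then the diagram of $B$ has a subdiagram $K_t(c)$ for some integer $c\ge3$.
\end{thm}

\begin{proof}
We may assume that $t\ge6$. Suppose that the diagram $\Gamma$ of $B$ has no such subdiagram. We first bound the degrees of its vertices.

The numbers $s_{ij}$ belong to a finite set $W$ depending only on $M$. By Ramsey's theorem there is an $R$ such that every colouring of the pairs in an $R$-element set by elements of $W$ has a monochromatic subset of size $t$. Put $\Delta=R\,|W|$.

Suppose that a vertex $v$ has more than $\Delta$ neighbours. Then $R$ of them are joined to $v$ by arrows of the same weight. Colour each pair $i<j$ of these by $s_{ij}$. We obtain $t$ of them on which $s_{ij}$ has a constant value for $i<j$. After reversing their order if necessary, this value is some $c\ge0$.

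If $c=0$, then $v$ and five of these vertices span a star with equal weights. This is excluded by Proposition~\ref{p:star} and Lemma~\ref{l:minor}.

If $c>0$, then the $t$ vertices span $K_t(c)$. For three of them $i<j<k$, the number $-c^3=s_{ij}s_{jk}s_{ki}=b_{ij}b_{jk}b_{ki}$ is an integer. Since $c^2$ is an integer too, so is $c$. The values $c=1$ and $c=2$ are excluded by Propositions~\ref{p:K6} and~\ref{p:K5} and Lemma~\ref{l:minor}. The values $c\ge3$ are excluded by our assumption.

So every vertex has at most $\Delta$ neighbours. Corollary~\ref{c:diameter} now gives
\[
n\le10\,(1+\Delta+\Delta^2+\Delta^3),
\]
and any larger integer serves as $n(M,t)$.
\end{proof}

There are only finitely many integer matrices of bounded size with bounded entries, so Theorem~\ref{t:C} follows.

For the main theorem we also need the classification in \cite{FeST12a}. It says that a connected quiver of finite mutation type has at most two vertices, or comes from a triangulated marked surface as in \cite{FST}, or lies in one of eleven exceptional mutation classes. Each exceptional class has at most ten vertices.

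\begin{thm}\label{t:main}
There is an integer $n_0$ with the following property. Let $B$ be a connected skew-symmetrizable matrix of size $n\ge n_0$ with $|b_{ij}b_{ji}|\le4$ for all $i,j$. If $\ma(B)$ satisfies the denominator conjecture, then $B$ is of finite mutation type. If moreover $B$ is skew-symmetric, then $\ma(B)$ arises from a marked surface.
\end{thm}

\begin{proof}
We have $|b_{ij}|\le4$, and all weights are at most $2$. So the diagram has no subdiagram $K_6(c)$ with $c\ge3$. Take $n_0=\max(n(4,6),11)$. Then $B$ is of finite mutation type by Theorem~\ref{t:bounded}. The last assertion follows from the classification.
\end{proof}

For quivers without triangles, Ramsey's theorem is not needed and the constant is small.

\begin{cor}
Let $Q$ be a connected quiver with at least $297$ vertices and no multiple arrows, whose underlying graph has no triangles. If $\ma(Q)$ satisfies the denominator conjecture, then $Q$ comes from a marked surface.
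\end{cor}

\begin{proof}
By the classification, it suffices to show that $Q$ is of finite mutation type. Suppose that it is not. The neighbours of a vertex are pairwise non-adjacent, so all degrees are at most $4$ by Proposition~\ref{p:star} and Lemma~\ref{l:minor}. Let $\Gamma_0$ be as in Corollary~\ref{c:diameter}, with $k\le10$ vertices. As $\Gamma_0$ is connected, at most $4k-2(k-1)\le22$ arrows join it to the other vertices. Hence $Q$ has at most $10+22(1+3+9)=296$ vertices, a contradiction.
\end{proof}

We do not know whether $K_t(c)$ satisfies the denominator conjecture for $c\ge3$ and all $t$. If for each $c\ge3$ it fails for some $t$, then Theorem~\ref{t:bounded} shows that the first assertion of Theorem~\ref{t:main} holds with any bound in place of $4$. Otherwise, some such bound admits infinitely many exceptions.

\end{document}
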